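\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\HS}{\mathrm{HS}}

\title{On the resonance gap of large open quantum graphs\\
and of open quantum maps with random phases}
\author{Claude}
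\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, at most frequencies, the resonance gap of a large open quantum
graph with incommensurate edge lengths is asymptotic to one half of the
classical escape rate. The graph and its vertex conditions are deterministic,
and the classical dynamics is assumed to mix. The result covers graphs with
small scattering amplitudes, and graphs of bounded degree and large girth
without backscattering. We prove the same law for open quantum maps: the
spectral radius of a deterministic matrix with small entries, multiplied by
independent diagonal phases, is asymptotic to the square root of the Perron
eigenvalue of the matrix of squared moduli. In both cases we establish the
resonance-free region and the existence of resonances at its boundary. The key
theorem is a central limit theorem for traces of high powers. Applications
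include truncated Fourier matrices, the open kicked rotator with random phases,
complete graphs and Ramanujan graphs.
\end{abstract}

\section{Problem statement and results}
\label{sec-pb}

For each $n$, let $A=[A_{ef}]$ be a deterministic complex $n\times n$ matrix,
and let $L=\diag(L_1,\ldots,L_n)$ be deterministic with $L_e\geq1$. Let
$D=\diag(\omega_1,\ldots,\omega_n)$, where each $\omega_e$ is uniform on the
unit circle. We study the zeros, called resonances, of the secular function
\[
q_n(\kappa)=\det\bigl(I-De^{i\kappa L}A\bigr),\qquad\kappa\in\mathbb C,
\]
in two models.

In the \emph{map model}, the $\omega_e$ are independent. When $L=I$, the
resonances are the $\kappa$ for which $e^{-i\kappa}$ is an eigenvalue of $DA$.

In the \emph{graph model}, the indices are the $n$ directed edges, or bonds, of
a finite simple graph, and $\bar e$ is the reversal of $e$. We assume that
$A_{ef}=0$ unless $f$ starts where $e$ ends, that $L_e=L_{\bar e}$ and
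$\omega_e=\omega_{\bar e}$, and that the phases of different undirected edges
are independent. The motivating example is a metric graph with infinite leads
and a unitary scattering matrix at each vertex. If $A_{ef}$ is the amplitude
for passing from $e$ to $f$, the resonances of this open quantum graph are the
zeros of $\det(I-e^{i\kappa L}A)$ \cite{KS}. Translating $\kappa$ by a real
frequency $x$ amounts to taking $D=e^{ixL}$.

The classical dynamics is obtained by replacing amplitudes by probabilities.
Write $|A|^2=[|A_{ef}|^2]$, let $\rho$ denote the spectral radius, and assume
that $\rho(|A|^2)>0$. The \emph{classical escape rate} $\gamma=\gamma_n$ is the
unique real solution of $\rho(e^{\gamma L}|A|^2)=1$. We put
\[
B=e^{\gamma L/2}A,\qquad S=[|B_{ef}|^2],\qquad\text{so that }\rho(S)=1 .
\]
The problem is to decide whether the resonance-free strip below the real axis
has width $\gamma/2$, that is, whether the longest quantum lifetime equals the
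classical one.

Fix integers $K=K_n$ with $K\geq\log n$ and $K\geq\max_eL_e$. One may think of
$K$ as a power of $\log n$. A sequence is called \emph{negligible} if it is
$O(K^{-p})$ for every fixed $p$. Each model has its own assumption.

\begin{assumption}[maps]
\label{ass-map}
We are in the map model, and:
\begin{enumerate}[(i)]
\item $\max_{e,f}|B_{ef}|$ is negligible, and the operator norm $\|B\|$ is at
most $K$;
\item for every $t\geq1$, the row and column sums of $S^t$ are at most $K$;
\item for every $t\geq K$, the entries of $S^t$ are at most $K/n$.
\end{enumerate}
\end{assumption}

\begin{assumption}[graphs]
\label{ass-graph}
We are in the graph model and $S$ is irreducible. Let $h>0$ satisfy $Sh=h$, and
let $P$ be the stochastic matrix $P_{ef}=S_{ef}h_f/h_e$. There is an integer
$\ell=\ell_n\in[1,K]$ such that:
\begin{enumerate}[(i)]
\item either $\ell=1$, or the girth exceeds $2\ell$ and $A_{e\bar e}=0$ for all
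$e$;
\item $\max_{e,f}(P^\ell)_{ef}$ is negligible;
\item for some probability vector $\mu$, we have $(P^K)_{ef}\leq K\mu_f$ for
all $e,f$.
\end{enumerate}
\end{assumption}

In both cases, (iii) says that the classical particle has spread out by time
$K$. Apart from the bound on $\|B\|$, only the moduli of the entries of $A$ are
involved. Our main result is the following.

\begin{thm}
\label{th-main}
Under Assumption~\ref{ass-map} or Assumption~\ref{ass-graph}, both of the
following hold with probability tending to one.
\begin{enumerate}[(a)]
\item $q_n$ has no zero with $|\re\kappa|\leq n$ and
$\im\kappa\geq-\gamma/2+1/K$.
\item $q_n$ has a zero with $|\kappa+i\gamma/2|<1/K$.
\end{enumerate}
Part (a) does not require condition (iii).
\end{thm}

The assumptions remain true when $K$ is replaced by a fixed power of $K$, so
the precision is in fact $K^{-p}$ for every $p$. For graphs, the theorem yields
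a statement with no randomness in it.

\begin{cor}
\label{cor-graph}
Suppose that Assumption~\ref{ass-graph} holds and that the lengths of the
undirected edges are rationally independent. Let $\mathcal X_n$ be the set of
$x\geq0$ such that $\det(I-e^{i\kappa L}A)$ has no zero with
$|\re\kappa-x|\leq n$ and $\im\kappa\geq-\gamma/2+1/K$, and has a zero at
distance less than $1/K$ from $x-i\gamma/2$. Then
\[
\lim_{n\to\infty}\ \liminf_{R\to\infty}\ \frac{|\mathcal X_n\cap[0,R]|}{R}=1 .
\]
\end{cor}

For maps with $L=I$, it determines the spectral radius.

\begin{cor}
\label{cor-map}
If Assumption~\ref{ass-map} holds with $L=I$, then
\[
\PP\left[e^{-1/K}\leq\frac{\rho(DA)}{\sqrt{\rho(|A|^2)}}\leq e^{1/K}\right]
\xrightarrow[n\to\infty]{}1 .
\]
\end{cor}

We give two illustrations, which are detailed in Section~\ref{sec-app}. First,
multiply the rows of the unitary Fourier matrix by random phases, and keep any
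prescribed principal submatrix of size $\alpha n$. Its spectral radius tends to
$\sqrt\alpha$. Second, take a $d$-regular expander of logarithmic girth, with
$s$ leads and an equi-transmitting matrix at each vertex, and with edge lengths
close to one. Its gap is close to $\frac12\log\frac{d+s-1}{d-1}$.

\medskip
Locating the gap is a long-standing question of chaotic scattering; see the
reviews \cite{Non,Nov}. The general lower bound on its width is the pressure
bound of Ikawa \cite{Ika}, Gaspard and Rice \cite{GR}, and Nonnenmacher and
Zworski \cite{NZ}, obtained for graphs by Barra and Gaspard \cite{BG}. In our
notation, it excludes resonances with $\im\kappa>-y$, where $y$ solves
$\rho(e^{yL}[|A_{ef}|])=1$. This bound ignores cancellations between paths. It
gives no gap in our first illustration, and none in the second unless
$s>(d-1)(d-2)$. Gaps beyond the pressure bound are known for open baker's maps
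\cite{DJ} and for convex cocompact hyperbolic surfaces \cite{BD}. For these
surfaces, the value $\gamma/2$ is the one conjectured by Jakobson and Naud
\cite{JN}, and a version for random covers is proved in \cite{CMN}.

For graphs and maps, the prediction $\gamma/2$ rests on numerical experiments,
notably on the kicked rotator \cite{BGS,CMS}, and on random matrix models
\cite{SS}. The corresponding spectral radius is known for truncations of Haar
unitary matrices \cite{ZS} and for unitarily invariant ensembles \cite{GZ}.
These models contain on the order of $n^2$ random parameters, and their
classical dynamics is trivial. Kottos and Smilansky \cite{KS} compared the
resonance widths of graphs with random matrix predictions numerically.
Ingremeau \cite{Ing} located most of the resonances of large graphs with few
leads. We know of no earlier determination of the gap for large graphs with
prescribed vertex conditions, or for a general deterministic map with only $n$
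random phases.

\begin{rem}
The result has three limitations. First, some exceptional frequencies must be
allowed in Corollary~\ref{cor-graph}: if the entries of $A$ are non-negative,
almost periodicity brings resonances arbitrarily close to the pressure bound.
Second, the assumptions exclude strong backscattering, such as that of
Kirchhoff conditions, for which see \cite{CT}. Third, the theorem identifies
the gap to leading order only when $\gamma\geq K^{-p}$ for some $p$.
\end{rem}

We approach Theorem~\ref{th-main} through the traces of the matrix
\[
X(\zeta)=De^{i\zeta L}B,\qquad\text{for which}\qquad
q_n(\zeta-i\gamma/2)=\det(I-X(\zeta)).
\]
Put $\bar e=e$ in the map model, and define in both models
\[
T_{ef}=B_{ef}\overline{B_{\bar f\bar e}} .
\]
This matrix describes the interference of a path with its time reversal. Since
$\overline{T_{ef}}=T_{\bar f\bar e}$, the traces of its powers are real. Let
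$\cK$ be the set of integers in $[3K^3,K^{10}]$.

\begin{thm}
\label{th-clt}
Under Assumption~\ref{ass-map} or Assumption~\ref{ass-graph}, the difference
\begin{equation}
\label{var}
\E|\tr X(0)^k|^2-k\bigl(\tr S^k+\tr T^k\bigr)
\end{equation}
is negligible, uniformly in $k\in\cK$. Moreover, let
\begin{equation}
\label{defY}
Y=\sum_{k\in\cK}\int_\R\tr X(x)^k\,\nu_k(dx),
\end{equation}
where the $\nu_k=\nu_k^{(n)}$ are deterministic complex measures of total
variation at most one. If $\E|Y|^2\geq K^{-p}$ for some fixed $p$, then
$Y/\sqrt{\E|Y|^2}$ converges in distribution to a standard circular complex
Gaussian variable.
\end{thm}

Formula \eqref{var} is the diagonal approximation of Berry \cite{Ber}. The
point is that it holds for $k$ much larger than $\log n$. Two paths of length
$k$ have the same phase whenever one is a rearrangement of the other, and up to
$k!$ rearrangements have to be controlled.

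For fixed $k$ and matrices with independent entries, Gaussian limits of traces
were used to locate the spectrum by Bordenave, Chafa\"{\i} and
Garc\'{\i}a-Zelada \cite{BCG}, and with a variance profile by Hachem and
Louvaris \cite{HL}. In the graph model we use their splitting of a trace into
simple cycles and a remainder. We bound the remainder by a path encoding in the
tradition of \cite{FK}; see \cite{MOP} for the role of the girth in such
encodings. In the map model, the remainder cannot be bounded in absolute value.
There, as in \cite{ESY}, we make each departure from a ladder diagram pay a
small factor. The tool is Lemma~\ref{lem-graph}, a refinement for matrices with
small entries of the graph bound of Mingo and Speicher \cite{MS}. Finally, the
existence of resonances is deduced from the size of long traces, in the spirit
of Tur\'an's method \cite{Tur} and of \cite{JN}.

\section{Case studies}
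\label{sec-app}

In all the examples we take $K=\lceil\log^2n\rceil$. The longer verifications
are deferred to Section~\ref{prf-cases}.

\subsection{Truncated and damped Hadamard matrices}

Let $U$ be a unitary matrix whose entries all have modulus $n^{-1/2}$, such as
the Fourier matrix. Let $L=I$ and $A=U\diag(a_1,\ldots,a_n)$ with
$a_e\in[0,1]$, and put $\alpha_n=n^{-1}\sum_ea_e^2$.

\begin{prop}
If $\inf_n\alpha_n>0$, then $\rho(DA)-\sqrt{\alpha_n}\to0$ in probability.
\end{prop}
\begin{proof}
The matrix $|A|^2$ has rank one and spectral radius $\alpha_n$. Thus $S^2=S$,
$S_{ef}\leq1/(n\alpha_n)$ and $\|B\|\leq\alpha_n^{-1/2}$, and
Corollary~\ref{cor-map} applies.
\end{proof}

When $a_e\in\{0,1\}$, the non-zero eigenvalues of $DA$ are those of a principal
submatrix of $DU$, and we recover the radius found in \cite{ZS} for Haar
unitary matrices.

\subsection{The kicked rotator with absorbing boundaries}

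Fix $c\in(0,1]$. Let $L=I$ and
\[
A_{ef}=(-i)^{e-f}J_{e-f}(cn),\qquad1\leq e,f\leq n,
\]
where $J_m$ is the Bessel function. This is the kick $e^{-icn\cos\theta}$
compressed to $n$ consecutive Fourier modes. The matrix $DA$ is the open kicked
rotator of \cite{BGS,CMS}, with independent phases in place of the quadratic
phases of the free rotation.

\begin{prop}
\label{prop-rot}
Assumption~\ref{ass-map} holds. Consequently,
$\rho(DA)^2-\rho([J_{e-f}(cn)^2]_{e,f=1}^n)\to0$ in probability.
\end{prop}

\subsection{Complete graphs with many leads}

Consider the complete graph on $v$ vertices, so that $n=v(v-1)$. Fix $C_0>1$.
Assume that the lengths lie in $[1,C_0]$, and that
$(C_0v)^{-1}\leq|A_{ef}|^2\leq C_0/v$ whenever $f$ starts where $e$ ends. For
example, each vertex may carry $v$ leads and a Fourier scattering matrix.

\begin{prop}
\label{prop-complete}
Assumption~\ref{ass-graph} holds with $\ell=1$.
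\end{prop}

\subsection{Expanders of fixed degree}

Fix $d\geq3$, $s\geq1$ and $c>0$. Consider connected $d$-regular graphs of
girth at least $c\log n$ whose adjacency eigenvalues other than $d$ have
modulus at most $d-c$. The non-bipartite Ramanujan graphs of \cite{LPS} are
examples. At each vertex, attach $s$ leads and place a unitary matrix of size
$d+s$ with zero diagonal and off-diagonal entries of modulus $(d+s-1)^{-1/2}$.
Such equi-transmitting matrices exist for infinitely many sizes \cite{HSW}, and
they may vary from vertex to vertex. Put $\gamma_0=\log\frac{d+s-1}{d-1}$.

\begin{prop}
\label{prop-exp}
There is $\delta=\delta(d,s,c)>0$ such that Assumption~\ref{ass-graph} holds
for every choice of lengths in $[1,1+\delta]$. Moreover,
$\gamma_0/(1+\delta)\leq\gamma\leq\gamma_0$.
\end{prop}

\section{Proof of Theorems~\ref{th-main} and~\ref{th-clt}}
\label{sec-prf}

Throughout, $n$ is large, and $C$ denotes constants that do not depend on $n$.
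We prove Theorem~\ref{th-clt} for maps in Section~\ref{sub-map} and for graphs
in Section~\ref{sub-graph}. Theorem~\ref{th-main} is deduced in
Section~\ref{sub-main}.

\subsection{Preliminaries}

In the graph model, we replace $B_{ef}$ by $B_{ef}\sqrt{h_f/h_e}$. This
conjugates $X(\zeta)$, $S$ and $T$ by diagonal matrices, so it affects neither
theorem, and now $S=P$. Define a negligible number $\eta$ by
$\eta^2=\max S_{ef}$ for maps and $\eta^2=\max(S^\ell)_{ef}$ for graphs. In
both models,
\begin{equation}
\label{crude}
|B_{ef}|\leq1,\qquad\|B\|\leq n\leq e^K .
\end{equation}

A \emph{loop} of length $|w|=k$ is a sequence of indices $w=(e_1,\ldots,e_k)$,
with the convention $e_{k+1}=e_1$. Put $B_w=\prod_pB_{e_pe_{p+1}}$,
$\omega_w=\prod_p\omega_{e_p}$ and $L_w=\sum_pL_{e_p}$. Then
\begin{equation}
\label{loops}
\tr X(\zeta)^k=\sum_{|w|=k}B_w\,\omega_w\,e^{i\zeta L_w}.
\end{equation}
Distinct monomials in the independent phases are orthonormal, and the monomial
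$\omega_w$ determines both $|w|$ and $L_w$.

The next estimate will be proved together with Theorem~\ref{th-clt}, without
using condition (iii).

\begin{prop}
\label{prop-norm}
For $k=K^3$ and $\im\zeta\geq0$, we have
$\E\|X(\zeta)^k\|_{\HS}^2\leq n^2K^Ce^{-2k\im\zeta}$.
\end{prop}

We also need the main term of \eqref{var} to be large for some $k$.

\begin{lem}
\label{lem-power}
There is an integer $k_*\in[K^6,20K^8]$ such that
$\tr S^{k_*}+\tr T^{k_*}\geq1/2$.
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality, applied to the sum over paths, gives
$|(T^t)_{ef}|^2\leq(S^t)_{ef}(S^t)_{\bar f\bar e}$. The powers of $S$ are
bounded, so $\rho(T)\leq1$. In both models, $(S^K)_{ef}\leq K\mu_f$ for a
positive probability vector $\mu$, which is uniform for maps. Hence
\[
\|T^K\|_{\HS}^2\leq K^2,\qquad
\sum_{e,f}\frac{\mu_e}{\mu_f}\bigl((S^K)_{ef}\bigr)^2\leq K^2 .
\]
By Schur's inequality, the $2n$ eigenvalues of $S\oplus T$ satisfy
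$\sum|\lambda|^{2K}\leq2K^2$. They lie in the closed unit disk, and one of them
equals $1$. Let $\Lambda$ be the multiset of those with $|\lambda|^K\geq1/2$.
Then $|\Lambda|\leq8K^2$.

Put $R=20K^2$. By positivity of the Fej\'er kernel, the function
$1+2\sum_{r=1}^{R-1}(1-r/R)\re z^r$ is non-negative for $|z|\leq1$. It equals
$R$ at $z=1$. Summing over $z=\lambda^{K^6}$ with $\lambda\in\Lambda$ gives
\[
2\sum_{r=1}^{R-1}\Bigl(1-\frac rR\Bigr)\re\sum_{\lambda\in\Lambda}
\lambda^{rK^6}\geq R-8K^2=\frac35R .
\]
The weights $2(1-r/R)$ add up to $R-1$, so one of the inner sums has real part
at least $3/5$. The other eigenvalues contribute at most $2n\,2^{-K^5}=o(1)$.
Take $k_*=rK^6$ for this $r$.
\end{proof}

\subsection{Sums associated with graphs of matrices with small entries}

Let $G$ be a finite multigraph with a root $o$, $V$ other vertices and $E$
edges. Self-loops are allowed except at $o$. Each vertex $v\neq o$ carries an
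index $i_v\in\{1,\ldots,n\}$, while the index of $o$ takes a single value. Each
edge $e$ carries a matrix $M_e$, evaluated at the indices of its two ends. For
an edge at $o$, this matrix is a vector. Let $\val(G)$ be the sum over all
indices of the product of these entries, and let $\|M\|_\infty$ be the largest
modulus of an entry of $M$. We call an edge \emph{single} if no other edge has
the same ends.

\begin{lem}
\label{lem-graph}
Suppose that the edges of $G$ are coloured black or white, and that:
\begin{itemize}
\item the black edges are the successive steps of a walk
$o=v_0,v_1,\ldots,v_N=o$, which visits each $v\neq o$ a number $m_v\geq1$ of
times;
\item each $v\neq o$ has white degree at most $2m_v$;
\item the rows and columns of every $M_e$ have Euclidean norm at most $K$, and
$\|M_e\|\leq K$ if $e$ is single.
\end{itemize}
Put $\chi=\sum_{v\neq o}(m_v-1)$. Let $\cC$ be a set of single white edges,
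each joining two distinct non-root vertices with $m_v=1$. Then there is a set
$\cG$ of edges such that
\[
|\cG|\geq E-2V-\chi+\frac{|\cC|}4,\qquad
|\val(G)|\leq K^{E-|\cG|}\prod_{e\in\cG}\|M_e\|_\infty .
\]
\end{lem}

\begin{proof}
The \emph{birth time} $\beta(v)$ of a vertex is the first $p$ with $v_p=v$. The
\emph{time} of the $p$-th black edge is $p$, and the time of a white edge is
the larger of the birth times of its ends. Thus every edge of time $p$ is
incident to $v_p$. A vertex $u\neq o$ \emph{dies} at the largest time of an
edge incident to it. Since a black edge leaves $u$ after each visit, a vertex
that dies at time $p$ is different from $v_p$. It is therefore joined to $v_p$
by an edge of time $p$.

Let $\Psi_p$ be the product of the entries carried by the edges of time at most
$p$, summed over the indices of the vertices that have died by time $p$. This
is a function of the indices of the vertices that are born and not yet dead. We
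have $\Psi_0=1$ and $\Psi_N=\val(G)$. We pass from $\Psi_{p-1}$ to $\Psi_p$ by
four kinds of operations. Each multiplies by one entry $M_e(i_u,i_v)$, where
$v=v_p$.
\begin{enumerate}[(1)]
\item The variable $i_v$ is new and there is no summation. The $\ell^2$ norm is
multiplied by at most $K$, by the bound on rows and columns.
\item Both variables are present and there is no summation. The norm is
multiplied by at most $\|M_e\|_\infty$.
\item Both variables are present and we sum over $i_u$. The norm is multiplied
by at most $K$, by the Cauchy--Schwarz inequality.
\item The variable $i_v$ is new and we sum over $i_u$. The norm is multiplied
by at most $\|M_e\|$.
\end{enumerate}

Call $v\neq o$ \emph{special} if a single edge joins it to a vertex $u$ that
dies at time $\beta(v)$. Suppose that $v$ is born at time $p$. If $v$ is
special, we begin with operation (4) along one such edge. This is legitimate
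because $u$ has no other edge of time $p$. If $v$ is not special, we begin with
operation (1) along the $p$-th black edge. In this second case, each vertex
that dies at time $p$ is joined to $v$ by at least two edges, all of time $p$.
If no vertex is born at time $p$, there is no initial operation.

In all cases, each vertex that dies at time $p$ and has not yet been summed out
still has an unused edge of time $p$. We reserve one such edge for each of
them, apply (2) to all the other unused edges of time $p$, and finish by
applying (3) to the reserved edges.

Let $\cG$ be the set of edges treated by (2). The bound on $\val(G)$ follows.
Each non-root vertex uses one edge at its birth and one at its death, and
exactly one edge per special vertex is used for both a birth and a death. If
$\sigma$ is the number of special vertices, we get $|\cG|=E-2V+\sigma$.

It remains to bound $\sigma$. Let $e\in\cC$ have ends $u,u'$ with
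$\beta(u)<\beta(u')$. Since $e$ is single, $\beta(u')\geq\beta(u)+2$. The black
edges at $u$ have times $\beta(u)$ and $\beta(u)+1$. Therefore $u$ dies at the
birth of a vertex $v$ to which it is joined by a white edge $e'$ and by no
black edge. As $u$ has at most two white edges and $e$ is single, $e'$ is
single too. So $v$ is special. There are at least $|\cC|/2$ such vertices $u$,
and a given $v$ arises from at most $2m_v$ of them. Hence
\[
\frac{|\cC|}2\leq\sum_{v\text{ special}}2m_v\leq2\sigma+2\chi . \qedhere
\]
\end{proof}

\subsection{The map model}
\label{sub-map}

We use the letter $M$ for any matrix $\Phi B$ with $\Phi$ diagonal and
$\|\Phi\|\leq1$. Two quantities will be treated together.

In the \emph{closed case}, $j\geq2$ is fixed, and we consider the joint
cumulant of $j$ variables. Each is of the form $\tr(DM)^k$ or its complex
conjugate, with its own $M$ and its own $k\in\cK$. We represent each variable
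by a cycle of $k$ \emph{positions}, black for a trace and white for a conjugate
trace. The positions carry the phases, and the edges carry $M$ or its entrywise
conjugate.

In the \emph{open case}, we consider $\E|(M(DM)^{k-1})_{ef}|^2$, with $k=K^3$
and $e,f$ fixed. There is one black path and one white path, each with $k-1$
positions. Both start and end at a root $o$. The four edges at $o$ carry row
$e$ and column $f$ of $M$, and their conjugates.

The joint cumulant of a family of variables $\omega_i$ and $\bar\omega_i$
vanishes unless all the indices agree and the family consists of $m$ copies of
$\omega_i$ and $m$ copies of $\bar\omega_i$. Call its value $c_m$ in that case.
We have $c_1=1$, and the formula for cumulants in terms of moments gives
$|c_m|\leq(2m)^{2m}$. By the Leonov--Shiryaev formula for cumulants of products
\cite{LS} in the closed case, and by the moment-cumulant formula in the open
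case, our quantity equals
\begin{equation}
\label{expansion}
\sum_\pi c(\pi)\val(G_\pi).
\end{equation}
Here $\pi$ runs over the partitions of the positions in which each block $v$
has the same number $m_v$ of black and of white positions, and
$c(\pi)=\prod_vc_{m_v}$. The multigraph $G_\pi$ is obtained by merging the
positions of each block. The indices of different blocks are summed freely. In
the closed case, only connected $G_\pi$ occur, and $G_\pi$ has no root for the
moment. Let $N\leq CK^{10}$ be the number of positions of each colour; if the
two numbers differ, the sum is empty.

A block with $m_v=1$ is a \emph{pair}. A pair has no self-loop, and two pairs
are joined by at most one edge of each colour. An edge is \emph{regular} if it
joins two pairs that are also joined by an edge of the other colour. Let
$b=b(\pi)$ be the number of irregular white edges, which is also the number of
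irregular black edges. If all the edges of one cycle are regular, this cycle is
glued to a whole cycle of the other colour, by a rotation or a reflection. By
connectedness, $j=2$ and $b=0$ in that case. Hence, when $b\geq1$, every cycle
contains an irregular edge. In the open case $b\geq2$.

\begin{lem}
\label{lem-count}
For $b\geq1$, we have $\sum_{\pi:\,b(\pi)=b}|c(\pi)|\leq(2N)^{5b}$.
\end{lem}
\begin{proof}
There are at most $(2N)^b$ choices for the irregular white edges. They cut the
white positions into at most $b$ runs. Fix a bijection from the white to the
black positions that preserves the blocks. Along a run, it moves through
consecutive black positions in one direction. It is thus determined by a
starting position and a direction for each run, which gives at most $(2N)^b$
choices. A white position that is not in a pair forms a run by itself. So there
are at most $b^b\leq(2N)^b$ ways to complete the description of $\pi$ by
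grouping runs. For the same reason $\sum_{v:\,m_v\geq2}m_v\leq b$, whence
$|c(\pi)|\leq(2N)^{2b}$.
\end{proof}

\begin{lem}
\label{lem-value}
If $b=b(\pi)\geq1$, then $|\val(G_\pi)|\leq K^C(3K^6\eta^{1/4})^b$.
\end{lem}
\begin{proof}
A \emph{ladder} is a maximal path of regular white edges, together with the
parallel black edges. There are at most $b$ ladders. In each ladder with at
least two steps, keep the two ends and a middle vertex, and sum over the other
indices. A half-ladder with $t$ steps then becomes a matrix $W$. Its black and
white paths run in the same direction or in opposite directions. Accordingly,
the Cauchy--Schwarz inequality gives
\begin{equation}
\label{ladder}
|W_{ii'}|\leq(S^t)_{ii'}\qquad\text{or}\qquad
|W_{ii'}|\leq\sqrt{(S^t)_{ii'}(S^t)_{i'i}} .
\end{equation}
So $W$ is the entrywise product of two matrices, each of which has squared
moduli bounded by the entries of $S^t$ or of its transpose. We put one of them
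on a black edge and the other on a parallel white edge. By
Assumption~\ref{ass-map}(ii), their rows and columns have norm at most
$\sqrt K$. Also $(S^t)_{ii'}\leq K\eta^2$, so their entries are at most $K\eta$
in modulus.

The reduced graph has the same value as $G_\pi$, and at most $6b$ edges. Its
single edges are original edges, so they carry matrices of norm at most $K$.
Let $\cC$ be the set of irregular white edges that join two pairs. These edges
are single in $G_\pi$. They remain single, because every new edge is incident
to the middle vertex of a ladder. At most $\sum_{v:\,m_v\geq2}2m_v\leq4\chi$
white edges meet a block that is not a pair. Since each non-root vertex has
degree $4m_v$, the reduced graph satisfies
\[
\begin{array}{lll}
E-2V=2\chi,&b\leq|\cC|+4\chi&\text{in the closed case,}\\
E-2V=2\chi+2,\quad&b\leq|\cC|+4\chi+2\quad&\text{in the open case.}
\end{array}
\]
In both cases,
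\begin{equation}
\label{gain}
E-2V-\chi+|\cC|/4\geq b/4 .
\end{equation}
In the open case, Lemma~\ref{lem-graph} now gives
$|\val(G_\pi)|\leq K^{6b}\eta^{b/4}$. In the closed case, we must first make
every black cycle pass through a root. The black cycles, taken one after
another, then form the walk required by that lemma.

Suppose that $b\leq K^2$. Each black cycle has length at least $3K^3$, so it
contains a ladder with at least $2K$ steps. Choose one such ladder in each
black cycle. By \eqref{ladder} and Assumption~\ref{ass-map}(iii), the matrices
$W$ and $W'$ of its two halves have entries at most $K/n$ in modulus. Fix the
index $l$ of the middle vertex and identify this vertex with the root. Replace
the two halves by one black edge each, carrying the vectors
$\sqrt n\,W_{\cdot l}$ and $\sqrt n\,W'_{l\cdot}$. The sum over $l$ becomes an
average. These vectors have norm at most $K$, and entries at most
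$K/\sqrt n\leq K\eta$, because $1=\rho(S)\leq n\eta^2$. For each black cycle we
have removed one vertex and two edges, so \eqref{gain} still holds.
Lemma~\ref{lem-graph} gives $|\val(G_\pi)|\leq K^{6b}\eta^{b/4}$.

Suppose that $b>K^2$. In each black cycle, choose an irregular edge and write
its entry as $M_{ii'}=\sum_lM_{il}\mathbf 1_{l=i'}$. For fixed $l$, this
replaces the edge by two black edges through the root. Each replacement creates
one edge whose entries are not small, but it also increases the left-hand side
of \eqref{gain} by one. Lemma~\ref{lem-graph} gives
$|\val(G_\pi)|\leq n^jK^{6b+j}\eta^{b/4}$. Finally, $n^j\leq e^{jK}\leq3^b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-norm} and Theorem~\ref{th-clt} for
maps]
By the last two lemmas, the terms of \eqref{expansion} with $b\geq1$ contribute
at most
\[
K^C\sum_{b\geq1}\bigl(3(2N)^5K^6\eta^{1/4}\bigr)^b ,
\]
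which is negligible. The open case, with $M=e^{\im\zeta}e^{i\zeta L}B$, proves
Proposition~\ref{prop-norm}.

The traces are centered, so $\E|\tr X(0)^k|^2$ is a cumulant with $j=2$. Its
terms with $b=0$ are the $k$ rotations, each of value $\tr S^k$, and the $k$
reflections, each of value $\tr T^k$. This proves that \eqref{var} is
negligible. For $j\geq3$ there is no term with $b=0$. By multilinearity, all
joint cumulants of $Y$ and $\bar Y$ of a fixed order $j\geq3$ are negligible.
Since $\E Y=\E Y^2=0$ and $\E|Y|^2\geq K^{-p}$, the Gaussian limit follows.
\end{proof}

\subsection{The graph model}
\label{sub-graph}

Recall that $S$ is now stochastic. In this section, a \emph{path} is a sequence
of bonds whose successive transitions have non-zero amplitude. By
Assumption~\ref{ass-graph}(i),
\begin{equation}
\label{unique}
\text{for each $t\leq\ell$, at most one path with $t$ bonds leads from a given
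vertex to a given vertex.}
\end{equation}

Consider a tuple $\bw$ of $a$ paths, where $a$ is fixed. Number their positions
consecutively, one path after another, and let $N\leq CK^{10}$ be an upper
bound on the number of positions. Position $p$ carries a bond $e_p$, which ends
at a vertex $z_p$. We call $p$ a \emph{return} if $z_p=z_{p'}$ for some $p'<p$.
Cut each path, from its beginning, into \emph{segments} of $\ell$ positions;
the last one may be shorter. Let $J(\bw)$ be the number of segments that
contain a return. Let $J'(\bw)$ count only those which are not the first
segment of their path. Thus $J\leq J'+a$. Write
$\omega_{\bw}=\prod_p\omega_{e_p}$.

\begin{lem}
\label{lem-code}
For tuples of $a$ paths with prescribed lengths, and any complex numbers
$\alpha_{\bw}$,
\[
\E\Bigl|\sum_{\bw}\alpha_{\bw}\omega_{\bw}\Bigr|^2\leq
2(2N)^{2a}\sum_{\bw}(2N)^{3J(\bw)}|\alpha_{\bw}|^2 .
\]
\end{lem}
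\begin{proof}
Two tuples have the same monomial exactly when they have the same multiset of
undirected edges. Fix this multiset. We claim that it comes from at most
$(2N)^{2a+2r}$ tuples with $J=r$. Record the first bond and the last vertex of
each path. For each segment that contains a return, record its location and its
starting vertex. There are at most $(2N)^{2a+2r}$ possible records.

The tuple can be reconstructed from its record, from the last position to the
first. When we reach position $p$, we know $z_p$, and we know the multiset of
edges at the positions $p'\leq p$ that do not start a path. If $p$ starts a
path, then $e_p$ is recorded. If it does not, and $p$ is not a return, then
$e_p$ is the only edge of this multiset incident to $z_p$. A segment that
contains a return is recovered at once from its two end vertices, by
\eqref{unique}. This proves the claim.

Consequently, the sum of $(2N)^{-3J(\bw)}$ over the tuples with a given
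monomial is at most $2(2N)^{2a}$. The lemma follows from the Cauchy--Schwarz
inequality within each such class and from the orthonormality of the monomials.
\end{proof}

\begin{lem}
\label{lem-ret}
If the $a$ paths are independent Markov chains with transition matrix $S$ and
arbitrary initial laws, then the expectation of
$(2N)^{4J'}\mathbf 1_{J'\geq1}$ is negligible.
\end{lem}
\begin{proof}
Let $p$ be a position outside the first segment of its path. By the girth
condition, $z_p\neq z_{p'}$ for $p-\ell<p'<p$. By \eqref{unique}, given the
bonds up to position $p-\ell$, the vertex $z_p$ takes any prescribed value with
probability at most $\eta^2$. So $p$ is a return with conditional probability
at most $N\eta^2$.

If $J'\geq r$, choose a return in every other one of the segments counted by
$J'$. This gives at least $\lceil r/2\rceil$ returns outside the first
segments, at mutual distances at least $\ell$. A union bound over their
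positions yields $\PP[J'\geq r]\leq(N^2\eta^2)^{\lceil r/2\rceil}\leq(N\eta)^r$.
Finally, $\sum_{r\geq1}((2N)^4N\eta)^r$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-norm} for graphs]
The variable $\omega_f(X(\zeta)^k)_{ef}$ is a sum
$\sum_{\bw}\alpha_{\bw}\omega_{\bw}$ over the paths with $k+1$ bonds, the first
of which is $e$ and the last $f$. Here $|\alpha_{\bw}|^2$ is at most
$e^{-2k\im\zeta}$ times the probability of the path under the Markov chain
started at $e$. Apply the last two lemmas with $a=1$.
\end{proof}

We turn to tuples $\bw=(w_1,\ldots,w_a)$ of loops with lengths in $\cK$, and
write $B_{\bw}=\prod_iB_{w_i}$. Only loops that are closed walks in the graph
are considered. The tuple is \emph{simple} if all the vertices $z_p$ are
distinct. By \eqref{loops},
\[
Y=\sum_wc_wB_w\omega_w,\qquad c_w=\int_\R e^{ixL_w}\nu_{|w|}(dx).
\]
We have $|c_w|\leq1$, and $c_w$ depends only on the monomial $\omega_w$. Put
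$c_{\bw}=\prod_ic_{w_i}$.

\begin{lem}
\label{lem-nonsimple}
For fixed $a$, the quantities
$\sum_{\bw}|B_{\bw}|^2$ and
$\E|\sum_{\bw}c_{\bw}B_{\bw}\omega_{\bw}|^2$, where the sums run over the
non-simple tuples, are negligible.
\end{lem}
\begin{proof}
We may fix the lengths, since there are at most $K^{10a}$ choices for them, and
we may discard the tuples with $B_{\bw}=0$. Call a position $p$ \emph{multiple}
if $z_p=z_{p'}$ for some $p'\neq p$. Let $\mathcal W_1$ be the set of
non-simple tuples in which no loop has a multiple position among its first $K$
or its last $K$ positions. Let $\mathcal W_2$ be the set of tuples with
$J\geq K/2$.

Take a non-simple tuple. If each of its loops has $2K$ consecutive positions
that are not multiple, a rotation of the loops brings it into $\mathcal W_1$.
Otherwise, as the lengths are at least $3K^3$, there are at least $K^2$
multiple positions, and hence at least $K^2/2$ returns. Since $\ell\leq K$, the
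tuple is then in $\mathcal W_2$. Rotations preserve $c_{\bw}$, $B_{\bw}$ and
$\omega_{\bw}$, and a tuple has at most $N^a$ rotations. By
Lemma~\ref{lem-code}, it is therefore enough to prove that
\[
\Sigma_i=\sum_{\bw\in\mathcal W_i}(2N)^{3J(\bw)}|B_{\bw}|^2
\]
is negligible for $i=1,2$.

For $\bw\in\mathcal W_1$, delete the last $K-1$ positions of each loop. The
value of $J'$ for the truncated tuple equals $J(\bw)$, which is at least one.
For a loop $(e_1,\ldots,e_k)$, the sum over the deleted bonds gives a factor at
most $(S^K)_{e_{k-K+1}e_1}\leq K\mu_{e_1}$. Thus $\Sigma_1$ is at most $K^a$
times the expectation in Lemma~\ref{lem-ret}, with initial laws $\mu$.

For $\bw\in\mathcal W_2$, bound the closing factor $S_{e_ke_1}$ of each loop by
one. The sum becomes $n^a$ times an expectation with uniform initial laws. On
$\mathcal W_2$ we have $n^a\leq e^{2aJ}\leq(2N)^J$ and $J'\geq J-a\geq1$. Thus
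$\Sigma_2$ is at most $(2N)^{4a}$ times the expectation in
Lemma~\ref{lem-ret}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-clt} for graphs]
Let $U_a$ be the contribution of the simple tuples to $Y^a$. By
Lemma~\ref{lem-nonsimple}, $\E|Y^a-U_a|^2$ is negligible. The edges of a simple
tuple form $a$ disjoint cycles. They determine the tuple up to the order of its
loops and a rotation or reversal of each. Therefore $\E U_a\bar U_{a'}=0$ for
$a\neq a'$. Writing $\bar w$ for the reversal of $w$, we also get
\[
\E|U_a|^2=a!\sum_{\bw\text{ simple}}\ \prod_{i=1}^a\varphi(w_i),\qquad
\varphi(w)=|w|\,|c_w|^2B_w\bigl(\overline{B_w}+\overline{B_{\bar w}}\bigr).
\]
We have $|\varphi(w)|\leq2|w|(|B_w|^2+|B_{\bar w}|^2)$, and reversing some
loops of a non-simple tuple leaves it non-simple. By Lemma~\ref{lem-nonsimple},
the restriction to simple tuples can be dropped at a negligible cost. Moreover,
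$\sum_w|\varphi(w)|\leq K^C$, because $\tr S^k\leq K$ for $k\geq K$. It follows
that, for fixed $a,a'\geq1$,
\[
\E Y^a\bar Y^{a'}-\mathbf 1_{a=a'}\,a!\Bigl(\sum_w\varphi(w)\Bigr)^a
\]
is negligible. Also $\E Y^a=0$ for $a\geq1$. When $\E|Y|^2\geq K^{-p}$, the
moments of $Y/\sqrt{\E|Y|^2}$ thus converge to the Gaussian ones. For
$Y=\tr X(0)^k$ we have $\sum_w\varphi(w)=k(\tr S^k+\tr T^k)$, so \eqref{var} is
negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main} and of its corollaries}
\label{sub-main}

Put $\varepsilon=1/(8K)$.

\begin{proof}[Proof of part (a)]
The function $g(\zeta)=\|X(\zeta)^{K^3}\|_{\HS}^2$ is subharmonic. Its supremum
on
\[
\Omega=\{|\re\zeta|\leq n,\ \im\zeta\geq\varepsilon/2\}
\]
is therefore at most $C\varepsilon^{-2}$ times its integral over
$\{|\re\zeta|\leq n+1,\ \im\zeta\geq\varepsilon/4\}$. By
Proposition~\ref{prop-norm}, $\E\sup_\Omega g\leq n^3K^Ce^{-K^2/16}$. Since
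$n\leq e^K$, Markov's inequality shows that the event
\[
\cE=\Bigl\{\sup_{\zeta\in\Omega}\|X(\zeta)^{K^3}\|\leq e^{-K^2/64}\Bigr\}
\]
has probability tending to one. On $\cE$, the matrix $I-X(\zeta)$ is invertible
for all $\zeta\in\Omega$.
\end{proof}

\begin{proof}[Proof of part (b)]
We show that the absence of zeros would force a Taylor coefficient of
$\log\det(I-X(\zeta))$ to be much smaller than Theorem~\ref{th-clt} allows.

\emph{Step 1: the upper bound.} Dividing $k$ by $K^3$ and using \eqref{crude},
we see that on $\cE$,
\begin{equation}
\label{tail}
|\tr X(\zeta)^k|\leq e^{2K^4-k/(64K)},\qquad k\geq1,\ \zeta\in\Omega .
\end{equation}
Substitute $\zeta=i\varepsilon(1-z)$. On $\cE$, the series
$F(z)=\sum_{k\geq1}k^{-1}\tr X(\zeta)^k$ converges uniformly for $|z|\leq1/2$.
It satisfies $e^{-F(z)}=\det(I-X(\zeta))$ and $|F(0)|\leq e^{3K^4}$. Let
$p_m(y)=e^{-y}y^m/m!$. By \eqref{loops}, the coefficient of $z^m$ in $F$ is
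\[
F_m=\sum_{k\geq1}Y_{m,k},\qquad
Y_{m,k}=\frac1k\sum_{|w|=k}B_w\,\omega_w\,p_m(\varepsilon L_w).
\]

Let $\cE'$ be the event that $\cE$ holds and that $\det(I-X(\zeta))$ has no
zero with $|\zeta|<1/K$. We must prove that $\PP[\cE']\to0$. On $\cE'$, the
function $F$ extends holomorphically to $|z|<4$, and there
\[
-\re F(z)=\log|\det(I-X(\zeta))|\leq n\log(1+e^{K+1})\leq e^{3K^4}.
\]
The Borel--Carath\'eodory inequality states that if $f$ is holomorphic in
$|z|<R$ and $\re(f-f(0))\leq H$, then its $m$-th Taylor coefficient has modulus
at most $2HR^{-m}$ for $m\geq1$. Hence
\begin{equation}
\label{BC}
|F_m|\leq4e^{3K^4}4^{-m}\qquad\text{on }\cE'.
\end{equation}

\emph{Step 2: the choice of $m$.} Let $k_*\in\cK$ be given by
Lemma~\ref{lem-power}. By Theorem~\ref{th-clt}, $\E|\tr X(0)^{k_*}|^2\geq1$.
Let $\mathcal I$ be the set of integers in $[K^5/16,5K^8]$. If $|w|=k_*$, then
$y=\varepsilon L_w$ lies in $[K^5/8,5K^8/2]$. A Poisson variable of mean $y$
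then belongs to $\mathcal I$ with probability at least $1/2$, so
$\sum_{m\in\mathcal I}p_m(y)^2\geq1/(4|\mathcal I|)$. Since the monomial
$\omega_w$ determines $L_w$, orthonormality gives
\[
\sum_{m\in\mathcal I}\E|Y_{m,k_*}|^2\geq
\frac{\E|\tr X(0)^{k_*}|^2}{4|\mathcal I|k_*^2}.
\]
We can thus fix a deterministic $m\in\mathcal I$ with
$\E|Y_{m,k_*}|^2\geq K^{-33}$.

\emph{Step 3: the lower bound.} Put $Y=\sum_{k\in\cK}Y_{m,k}$. The terms are
orthogonal, so $\E|Y|^2\geq K^{-33}$. Fourier inversion gives
\[
p_m(\varepsilon t)=\int_\R
\frac{e^{ixt}\,dx}{2\pi\varepsilon(1+ix/\varepsilon)^{m+1}},\qquad t>0,
\]
and the measure integrated against $e^{ixt}$ has total variation at most $1/2$.
So $Y$ is of the form \eqref{defY}, and Theorem~\ref{th-clt} yields
\begin{equation}
\label{lower}
\PP\bigl[|Y|\geq K^{-17}\bigr]\to1 .
\end{equation}

\emph{Step 4: the remaining lengths.} If $|w|<3K^3$, then
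$\varepsilon L_w\leq K^3$, and so
$p_m(\varepsilon L_w)\leq(eK^3/m)^m\leq2^{-m}$. By \eqref{crude} and
$m\geq K^5/16$,
\[
\sum_{k<3K^3}|Y_{m,k}|\leq3K^3e^{3K^4}2^{-m}\leq e^{-K}.
\]
On $\cE$, we use \eqref{tail}, Cauchy's estimate on $|z|=1/2$, and
$m\leq5K^8$ to get
\[
\sum_{k>K^{10}}|Y_{m,k}|\leq2^m\sum_{k>K^{10}}e^{2K^4-k/(64K)}\leq e^{-K}.
\]
By \eqref{BC}, we also have $|F_m|\leq e^{-K}$ on $\cE'$. Thus
$|Y|\leq3e^{-K}$ on $\cE'$, and \eqref{lower} shows that $\PP[\cE']\to0$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor-graph} and~\ref{cor-map}]
Fix $n$. The function $q_n$ tends to $1$ as $\im\kappa\to+\infty$, uniformly in
$D$ and $\re\kappa$. By compactness and Hurwitz's theorem, the phases for which
(a) and (b) hold form an open subset of the torus. If the lengths are
rationally independent, then $x\mapsto e^{ixL}$ equidistributes in this torus,
by the Kronecker--Weyl theorem. So the lower density of $\mathcal X_n$ is at
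least the probability that (a) and (b) hold. This proves
Corollary~\ref{cor-graph}.

If $L=I$, then $e^{-\gamma}=\rho(|A|^2)$. Each non-zero eigenvalue of $DA$ is
of the form $e^{-i\kappa}$, where $\kappa$ is a zero of $q_n$ with
$|\re\kappa|\leq\pi$, and its modulus is $e^{\im\kappa}$.
Corollary~\ref{cor-map} follows.
\end{proof}

\section{Proofs for Section~\ref{sec-app}}
\label{prf-cases}

\subsection{Proof of Proposition~\ref{prop-rot}}

Write $J_m=J_m(cn)$. We use the classical addition formula
\[
\sum_{m\in\mathbb Z}J_m^2e^{im\theta}=J_0\bigl(2cn\sin(\theta/2)\bigr).
\]
It gives $\sum_mJ_m^2=1$ and $\sum_mm^2J_m^2=c^2n^2/2$. Since
$J_0(x)^2\leq C/(1+|x|)$, Parseval's identity gives
$\sum_mJ_m^4\leq Cn^{-1}\log n$.

The matrix $|A|^2$ is symmetric. Testing it on the constant vector, we obtain
\[
\rho(|A|^2)\geq\sum_m\Bigl(1-\frac{|m|}n\Bigr)J_m^2\geq1-\frac c{\sqrt2}
\geq\frac14 .
\]
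As $A$ is a compression of a unitary operator, $\|B\|\leq2$, and the row and
column sums of $S$ are at most $4$. The entries of $B$ are
$O((n^{-1}\log n)^{1/4})$, which is negligible. Finally, $S$ is symmetric with
norm one, and its columns have squared norm $O(n^{-1}\log n)$. For $t\geq2$,
the factorization $S^t=S\,S^{t-2}S$ therefore gives
$(S^t)_{ef}\leq Cn^{-1}\log n\leq K/n$. This proves (ii) and (iii). \qed

\subsection{Proof of Proposition~\ref{prop-complete}}

The row sums of $|A|^2$ are bounded above and away from zero, so
$|\gamma|\leq C$. Thus the non-zero entries of $S$ are of order $1/v$. Any two
bonds are joined in three transitions in $v-2$ or $v-1$ ways. Hence all the
entries of $S^3$ are of order $1/n$. In particular, $S$ is irreducible, and
$h=S^3h$ gives $\max h\leq C\min h$. Therefore $P_{ef}\leq C/v$, which is
negligible, and $(P^t)_{ef}\leq C/n$ for all $t\geq3$. \qed

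\subsection{Proof of Proposition~\ref{prop-exp}}

Let $P_0$ be the transition matrix of the non-backtracking random walk on the
bonds. It is doubly stochastic, and $S=\Phi P_0$ with
$\Phi=e^{\gamma L-\gamma_0I}$. The row sums of $S$ are the diagonal entries
$\Phi_e$, so $\min\Phi_e\leq1\leq\max\Phi_e$. This gives the bounds on
$\gamma$. It also gives $|\log\Phi_e|\leq\tau$, where $\tau=\gamma_0\delta$.

By \cite[Proposition~3.1]{LP}, the matrix $(d-1)P_0$ is unitarily similar to a
block diagonal matrix with the following blocks: one block $d-1$, some blocks
$\pm1$, and a triangular $2\times2$ block for each adjacency eigenvalue
$\xi\neq d$. The diagonal entries of this last block are the roots of
$\theta^2-\xi\theta+d-1$, and its off-diagonal entry has modulus at most
$2(d-1)$. Let $\Pi$ be the matrix with all entries $1/n$. Since
$|\xi|\leq d-c$, we obtain
\[
\|P_0^t-\Pi\|\leq C\lambda^t,\qquad t\geq0,
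\]
where $C$ and $\lambda<1$ depend only on $d$ and $c$.

Put $\lambda'=(1+\lambda)/2$. The resolvent of $P_0$ is bounded on the circle
$|z|=\lambda'$, uniformly in $n$, and $\|S-P_0\|\leq e^\tau-1$. For small
$\delta$, the resolvent therefore remains uniformly bounded on this circle
along the segment from $P_0$ to $S$. So $S$ has exactly one eigenvalue outside
the circle, namely $1$. By Cauchy's formula,
\begin{equation}
\label{mix}
\|S^t-hl^\top\|\leq C(\lambda')^t,
\end{equation}
where $h$ and $l$ are right and left Perron vectors with $l^\top h=1$.

Choose $t_0=\lceil C_1\log n\rceil$, with $C_1$ independent of $\delta$, so
that the entries of $P_0^{t_0}$ lie in $[1/(2n),2/n]$. Those of $S^{t_0}$ then
lie in $[e^{-\tau t_0}/(2n),2e^{\tau t_0}/n]$. Hence $S$ is irreducible, and
the ratios $\max h/\min h$ and $\max l/\min l$ are at most $H=4e^{2\tau t_0}$.
In particular, $h_el_f\geq1/(nH^2)\geq n^{-C}$. Since $K\geq\log^2n$,
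\eqref{mix} gives $(S^K)_{ef}\leq2h_el_f$. This is condition (iii) with
$\mu_f=h_fl_f$.

Finally, take $\ell=\lfloor(c/3)\log n\rfloor$. Condition (i) holds, and the
girth condition gives $(P_0^\ell)_{ef}\leq(d-1)^{-\ell}$. Therefore
\[
(P^\ell)_{ef}\leq He^{\tau\ell}(d-1)^{-\ell}.
\]
If $\delta$ is small enough, this is at most a fixed negative power of $n$,
which proves (ii). \qed

\end{document}
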